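\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm,centering]{geometry}
\usepackage{enumitem}
\usepackage{array}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eorb}{e_{\mathrm{orb}}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Singularity bounds for symplectic $\mathbb{Q}$-homology projective planes]{A short proof of the singularity bounds for symplectic $\mathbb{Q}$-homology projective planes with rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K43, 57R18, 14J17}
\keywords{Symplectic 4-orbifolds, rational double points, orbifold Euler characteristic, orbifold covers}

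\begin{abstract}
Jo and Park showed that if all singularities of a symplectic $\mathbb{Q}$-homology projective plane are rational double points, then there are at most five of them and the orbifold Euler characteristic is nonnegative. We give a shorter proof. Donaldson's theorem and a parity argument limit the number of points of type $A_1$. A counterexample with least orbifold Euler characteristic then has a double or triple orbifold cover that is a counterexample with smaller orbifold Euler characteristic. We also recover their list of $59$ candidate singularity types from the classical tables of root systems.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebraic $\Q$-homology projective plane} is a normal projective complex surface with the Betti numbers of $\mathbb{CP}^2$. When such a surface $X$ has only quotient singularities, their number is controlled by the \emph{orbifold Euler characteristic}
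\[
\eorb(X)=e(X)-\sum_{x\in\Sing(X)}\left(1-\frac1{|G_x|}\right),
\]
where $G_x$ denotes the local fundamental group at $x$. The orbifold Bogomolov--Miyaoka--Yau (BMY) inequalities \cite{Miyaoka,Keel-McKernan} give $\eorb(X)\geq0$. This leads to the bound $|\Sing(X)|\leq5$, which is attained \cite{Hwang-Keum}. For rational double points, exactly $58$ singularity types occur, by the work of Hwang--Keum--Ohashi \cite{HKO} and Sch\"utt \cite{Schutt-moduli}.

No general BMY inequality is known in the symplectic category. Following Jo--Park \cite{JP}, we call a closed, effective symplectic $4$-orbifold with isolated singularities a \emph{symplectic $\Q$-homology projective plane} if it has the rational homology of $\mathbb{CP}^2$. The purpose of this paper is to give short proofs of the two main theorems of \cite{JP}.

\begin{theorem}[{\cite[Theorem 1.3]{JP}}]\label{thm:main}
If every singular point of a symplectic $\Q$-homology projective plane $X$ is a rational double point, then
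\[
\eorb(X)\geq0\quad\text{and}\quad|\Sing(X)|\leq5.
\]
Equality can hold in both inequalities.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{JP}}]\label{thm:classification}
If moreover $X$ is singular, then its singularity type is among the $59$ entries of Table \textup{\ref{tab:types}}. Each entry other than $D_4+4A_1$ is the singularity type of such an $X$, which can be taken to be a normal projective surface.
\end{theorem}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|>{\raggedright\arraybackslash}p{0.72\textwidth}|c}
Rank & \multicolumn{1}{c|}{Singularity types} & Number\\
\hline\hline
$\leq5$ & $A_1$, $A_2+A_1$, $A_4$, $D_5$, $A_3+2A_1$ & 5\\ \hline
6 & $E_6$, $A_5+A_1$, $3A_2$ & 3\\ \hline
7 & $E_7$, $A_7$, $A_5+A_2$, $D_6+A_1$, $2A_3+A_1$, $D_4+3A_1$ & 6\\ \hline
8 & $E_8$, $A_8$, $D_8$, $A_7+A_1$, $2A_4$, $D_5+A_3$, $2D_4$, $E_7+A_1$, $E_6+A_2$, $A_5+A_2+A_1$, $D_6+2A_1$, $2A_3+2A_1$, $4A_2$, $D_4+4A_1$ & 14\\ \hline
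9 & $A_9$, $A_6+A_2+A_1$, $A_5+A_4$, $D_5+A_4$, $A_4+A_3+2A_1$; & 5\\
 & $D_9$, $D_7+2A_1$, $D_6+A_3$, $D_5+D_4$, $D_4+A_3+2A_1$, $3A_3$; & 6\\
 & $E_6+A_3$, $A_5+A_3+A_1$, $A_3+3A_2$; & 3\\
 & $E_7+A_2$, $A_7+A_2$, $A_5+2A_2$, $D_6+A_2+A_1$, $2A_3+A_2+A_1$; & 5\\
 & $E_8+A_1$, $A_8+A_1$, $D_8+A_1$, $A_7+2A_1$, $2A_4+A_1$, $D_5+A_3+A_1$, $2D_4+A_1$, $E_7+2A_1$, $E_6+A_2+A_1$, $A_5+A_2+2A_1$, $D_6+3A_1$, $2A_3+3A_1$ & 12
\end{tabular}
\medskip
\caption{The types in Theorem \ref{thm:classification}.}
\label{tab:types}
\end{table}

Whether $D_4+4A_1$ occurs is left open in \cite{JP}, and we do not decide it.

\subsection*{Outline of the proofs}
Let $n$ be the number of singular points, $k$ the number of those of type $A_1$, and $L\leq9$ the total rank of the singularities. We first show that $2k\leq n+1$ when all singularities are cyclic. This already proves the inequalities of Theorem \ref{thm:main} for $L\leq8$.

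When $L=9$, the resolution of $X$ has the homology of an Enriques surface. If $\eorb(X)<0$, a dimension count modulo $p=2$ or $p=3$ produces an orbifold cover $Y\to X$ of degree $p$ that is again a symplectic $\Q$-homology projective plane. Since $\eorb(Y)=p\,\eorb(X)$ and only finitely many values are possible, this cannot continue. For Theorem \ref{thm:classification}, the tables of root subsystems leave $68$ types. Theorem \ref{thm:main} removes eight of them, and the same double cover removes a ninth.

\subsection*{Relation to earlier work}
The inequality $2k\leq n+1$ is part of \cite[Proposition 3.2]{JP}, and the definite manifold used to prove it comes from Jo--Park--Park \cite{JPP-smooth,JPP-MY}. In \cite{JP} the inequality is obtained by gluing $\operatorname{spin}^c$ structures along lens spaces, using restriction formulas from \cite{JPP-MY}. Here a parity argument takes the place of that step.

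The proof of Theorem \ref{thm:main} in \cite{JP} then excludes the remaining types individually, three of them by symplectic branched covers followed by blow-downs. The use of covers of degree two and three, and of a dimension count in mod $2$ homology to find double covers, is taken from there. We treat all these types at once, without branching along surfaces or blowing down.

Using the multiplicativity of $\eorb$ to pass to an extremal orbifold cover is the idea of the companion paper \cite[Section 3]{JP-CY}, which proves $\eorb\geq0$ for all closed symplectic $4$-orbifolds with isolated singularities and rationally trivial canonical class. That theorem includes the case $L=9$. Its proof relies on Bauer's bound for $b_2^+$, a realization theorem for singular K3 surfaces, and the algebraic orbifold BMY inequality. Our covers stay among $\Q$-homology projective planes, so none of these is needed. The gauge theory we use consists of Theorems \ref{thm:Donaldson} and \ref{thm:Li}, both of which are also used in \cite{JP}.

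Finally, Section \ref{sec:classification} replaces the examination of $127$ types in \cite{HKO,JP}. The $38$ root lattices of rank $9$ met there appear in \cite{Schutt-odd,Shimada}.

\smallskip

Section \ref{sec:preliminaries} collects the background. Theorems \ref{thm:main} and \ref{thm:classification} are proved in Sections \ref{sec:main} and \ref{sec:classification}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Lattices}
For a closed oriented $4$-manifold $W$, let $Q_W$ be the unimodular lattice $H_2(W;\Z)/\mathrm{tor}$. The following theorem requires no assumption on the fundamental group.

\begin{theorem}[\cite{Donaldson}]\label{thm:Donaldson}
If $W$ is a closed, oriented, smooth $4$-manifold and $Q_W$ is positive definite, then $Q_W$ has an orthonormal basis.
\end{theorem}

Root lattices are negative definite. Recall that $|\det A_r|=r+1$ and $|\det D_r|=4$. The next two facts are needed only in Section \ref{sec:classification}.

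\begin{theorem}\label{thm:roots}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite{BdS,Dynkin}} The only full-rank root sublattice of $A_r$ is $A_r$ itself. Those of $D_r$ have the types $D_{r_1}+\dots+D_{r_s}$ with $r_i\geq2$ and $\sum r_i=r$, where $D_2=2A_1$ and $D_3=A_3$. Those of $E_6$, $E_7$, $E_8$ have the types of rank $6$, $7$, $8$ in Table \textup{\ref{tab:types}}, together with $7A_1\subset E_7$ and $8A_1\subset E_8$.
\item \textup{(\cite{Vinberg}; see \cite[Section 3.1]{Shimada})} In the even unimodular lattice of signature $(1,9)$, the primitive closure of a root sublattice of rank $9$ is a root lattice whose Dynkin diagram is obtained from the diagram $E_{10}$ by deleting a vertex. It is therefore one of
\[
A_9,\ \ D_9,\ \ A_8+A_1,\ \ A_6+A_2+A_1,\ \ A_5+A_4,\ \ D_5+A_4,\ \ E_6+A_3,\ \ E_7+A_2,\ \ E_8+A_1.
\]
\end{enumerate}
\end{theorem}

\subsection{Minimal symplectic resolutions}
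From now on, all orbifolds are closed, connected, effective symplectic $4$-orbifolds whose singular points are rational double points. Thus a singular point $x\in X$ has a Darboux chart $B^4/G_x$ with $G_x\subset\operatorname{SU}(2)$. Let $R_x$ be the corresponding root lattice and $r_x$ its rank. The group $G_x$ is cyclic of order $r+1$ for type $A_r$, and has order $4(r-2)$ for type $D_r$. A point with $r_x\leq3$ or $|G_x|<8$ is of type $A$. We write
\[
R=\bigoplus_xR_x,\qquad L=\operatorname{rank}R,\qquad n=|\Sing(X)|,\qquad k=|\{x:R_x=A_1\}|.
\]

By \cite[Theorem 3.3]{CFM}, applied with the minimal resolution of each $\mathbb{C}^2/G_x$, the orbifold $X$ has a \emph{minimal symplectic resolution} $M=M_0\cup P$. Here $M_0$ is the complement in $X$ of arbitrarily small cone neighborhoods of the singular points, with its original symplectic form. The rest is $P=\coprod_xP_x$, where $P_x$ is the plumbing of symplectic $(-2)$-spheres along the Dynkin diagram of $R_x$. Each $P_x$ is simply-connected, with $H_2(P_x;\Z)=R_x$, $e(P_x)=r_x+1$ and $\partial P_x=S^3/G_x$.

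The links $S^3/G_x$ are rational homology spheres, so
\begin{equation}\label{eq:splitting}
H_2(M;\Q)=H_2(M_0;\Q)\oplus(R\otimes\Q)
\end{equation}
is an orthogonal decomposition, and
\begin{equation}\label{eq:betti}
b_2(M)=b_2(X)+L,\qquad b_i(M)=b_i(X)\quad(i\neq2).
\end{equation}
The canonical class $K_M$ vanishes on $R$ by the adjunction formula. As on any closed almost complex $4$-manifold, it is characteristic and satisfies
\begin{equation}\label{eq:noether}
K_M^2=2e(M)+3\sigma(M),\qquad K_M^2+e(M)\equiv0\pmod{12}.
\end{equation}

\subsection{Symplectic \texorpdfstring{$\Q$}{Q}-homology projective planes}
We use the following special case of a result of Li.

\begin{theorem}[{\cite[Theorem 2.4 and Proposition 6.3]{Li}}]\label{thm:Li}
Let $N$ be a closed, connected symplectic $4$-manifold with torsion canonical class and $e(N)=12$. Then $H_1(N;\Z)\cong\Z_2$, $b_2^+(N)=1$ and $b_2^-(N)=9$.
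\end{theorem}

This case follows quickly from the work of Taubes \cite{Taubes}, as we recall. Since $\sigma(N)=-8$, Rohlin's theorem gives $K_N\neq0$. Label the $\operatorname{spin}^c$ structures by $H^2(N;\Z)$, starting from the canonical one. By Taubes, a torsion class with nonzero Seiberg--Witten invariant (in the symplectic chamber if $b_2^+=1$) is zero, and $K_N$ has nonzero invariant if $b_2^+>1$. Hence $b_2^+=1$, and so $b_2^-=9$ and $b_1=0$. For a torsion class $t$, the wall-crossing formula shows that $t$ or $K_N-t$ has nonzero invariant. Thus $H_1(N;\Z)\cong\operatorname{tor}H^2(N;\Z)=\{0,K_N\}$.

The basic numerical restrictions are as in \cite[Proposition 2.5]{JP}.

\begin{proposition}\label{prop:rank}
A symplectic $\Q$-homology projective plane $X$ has $L\leq9$ and $K_M^2=9-L$, and $H_2(M_0;\Q)$ is a positive definite line. If $L=9$, then $K_M$ is torsion, $e(M)=12$ and $H_1(M;\Z)\cong\Z_2$.
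\end{proposition}

\begin{proof}
By \eqref{eq:splitting} and \eqref{eq:betti}, $H_2(M_0;\Q)$ is a line. It is positive definite because $b_2^+(M)\geq1$. Hence $e(M)=3+L$, $\sigma(M)=1-L$ and $K_M^2=9-L$. The Poincar\'e dual of $K_M$ is orthogonal to $R$, so it lies in this line. Therefore $L\leq9$, and $K_M$ is torsion if $L=9$. Theorem \ref{thm:Li} gives the last assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section and the next, $X$ is a symplectic $\Q$-homology projective plane with only rational double points, and $M=M_0\cup P$ is its minimal symplectic resolution.

\subsection{Singularities of type \texorpdfstring{$A_1$}{A1}}

\begin{proposition}\label{prop:nodes}
If all singular points of $X$ are of type $A$, then $2k\leq n+1$.
\end{proposition}

\begin{proof}
Number the singular points $1,\dots,n$ so that the first $k$ are of type $A_1$. The oriented boundary of $P_i$ is the lens space $L(r_i+1,r_i)\cong-L(r_i+1,1)$. This is also the oriented boundary of the disk bundle $V_i$ over $S^2$ with Euler number $+(r_i+1)$. Put $V=\coprod V_i$ and $W=M_0\cup V$. By Proposition \ref{prop:rank}, $Q_W$ is positive definite of rank $n+1$, so by Theorem \ref{thm:Donaldson} it has an orthonormal basis $e_1,\dots,e_{n+1}$.

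The zero sections of $V_1,\dots,V_k$ give pairwise orthogonal vectors $u_1,\dots,u_k$ of square $2$. Each has the form $\pm e_a\pm e_b$, and orthogonality forces any two of the index sets $\{a,b\}$ to be equal or disjoint. Suppose that $2k>n+1$. Then two of the index sets are equal, say those of $u_1$ and $u_2$. Hence there is a class $z\in H_2(W;\Z)$ that equals $(u_1+u_2)/2$ in rational homology.

We transfer $z$ to $M$ through the maps of integral homology groups
\[
H_2(W)\longrightarrow H_2(W,V)\cong H_2(M_0,\partial M_0)\cong H_2(M,P)\longleftarrow H_2(M).
\]
Let $f\in H_2(M_0,\partial M_0)$ be the image of $z$. Since $H_1(P)=0$, it is also the image of some $z'\in H_2(M)$. The class $f$ is torsion because $u_1$ and $u_2$ come from $V$. Thus, in rational homology, $z'=\sum z_i'$ with $z_i'\in R_i\otimes\Q$, and $z_i'$ is the image of $z'$ in the dual lattice $R_i^*=H_2(P_i,\partial P_i)$. The exact sequence
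\[
0\longrightarrow H_2(P_i)\longrightarrow H_2(P_i,\partial P_i)\longrightarrow H_1(\partial P_i)\longrightarrow0
\]
shows that $z_i'\in R_i$ if and only if the $i$-th component of $\partial f\in H_1(\partial M_0)$ vanishes. The same sequence for $V_i$, applied to $z=(u_1+u_2)/2$, shows that this component vanishes exactly when $i\geq3$.

Let $s_1,s_2$ be the classes of the exceptional spheres in $P_1,P_2$. After subtracting an element of $R$ from $z'$, we obtain an integral class that is rationally equal to $(s_1+s_2)/2$. It has square $-1$, and $K_M$ vanishes on it. This is impossible because $K_M$ is characteristic.
\end{proof}

\begin{corollary}\label{cor:nodes}
For singularities of arbitrary \textup{ADE} type, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $k\leq5$.
\item If $\eorb(X)<0$, then $L=9$ and $n\geq5$.
\end{enumerate}
\end{corollary}

\begin{proof}
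(a) If $k\geq6$, then $L\leq9$ shows that all singular points have rank at most $3$, so they are of type $A$. Proposition \ref{prop:nodes} gives $12\leq2k\leq n+1\leq10$, which is absurd.

(b) We have $1-1/|G_x|\leq(r_x+2)/6$ at every singular point. For $r_x\leq3$ this follows from $|G_x|=r_x+1$, and for $r_x\geq4$ the right side is at least $1$. Summing over $x$, we see that $\eorb(X)<0$ implies $L+2n>18$. In particular $n\geq5$. If $L\leq8$, then $n\geq6$, and again all points have rank at most $3$. Proposition \ref{prop:nodes} now gives $L\geq2n-k\geq(3n-1)/2>8$, a contradiction.
\end{proof}

\subsection{Orbifold covers}

\begin{proposition}\label{prop:cover}
Suppose that $L=9$, $n\geq5$, and $X$ is not of type $A_4+A_2+3A_1$. Then $X$ has a connected symplectic orbifold cover $Y$ of degree $p\in\{2,3\}$, with only rational double points, whose minimal symplectic resolution $N$ has $b_1(N)=0$, $b_2^+(N)=1$ and $b_2^-(N)=9$.
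\end{proposition}

\begin{proof}
Every singular point has rank at most $5$, so $\det R_x$ is even unless $x$ is of type $A_2$ or $A_4$. If at least four of the determinants are even, put $p=2$. Otherwise at least two points are of type $A_2$ or $A_4$. A point of type $A_4$ would then force the excluded type, so at least two points are of type $A_2$. In this case all points have rank at most $3$, and we put $p=3$.

\emph{Construction of the cover.}
By Proposition \ref{prop:rank}, $H_2(M;\Z_p)$ has dimension $12$ if $p=2$ and dimension $10$ if $p=3$. Its intersection form is nondegenerate. The radical of a $9$-dimensional subspace lies in the orthogonal complement of that subspace, so it has dimension at most $3$ or $1$, respectively. On the other hand, each $x$ with $p\mid\det R_x$ contributes to the radical of the $9$-dimensional space $H_2(P;\Z_p)=\bigoplus R_x/pR_x$. This radical therefore has dimension at least $4$ or $2$, respectively. Hence the map $H_2(P;\Z_p)\to H_2(M;\Z_p)$ is not injective.

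By duality, the exact sequence of the pair $(M,P)$ reads
\[
H^1(M;\Z_p)\longrightarrow H^1(M_0;\Z_p)\longrightarrow H_2(P;\Z_p)\longrightarrow H_2(M;\Z_p).
\]
So some homomorphism $\varphi:\pi_1(M_0)\to\Z_p$ does not factor through $\pi_1(M)$. By van Kampen's theorem, the set $B$ of singular points $x$ with $\varphi|_{G_x}\neq0$ is nonempty.

The connected $p$-fold cover $N_0\to M_0$ defined by $\varphi$ extends to an orbifold cover $Y\to X$, and we pull back the symplectic form. Over the chart $B^4/G_x$ lie $p$ copies of that chart if $x\notin B$, and the single chart $B^4/\ker(\varphi|_{G_x})$ if $x\in B$. Thus $Y$ has only rational double points. The class $K_N$ vanishes on the exceptional spheres, and its restriction to $N_0$ is pulled back from the torsion class $K_M$. As in \eqref{eq:splitting}, these spheres and $H_2(N_0;\Q)$ span $H_2(N;\Q)$, so $K_N$ is torsion. By \eqref{eq:noether}, $e(N)$ is divisible by $12$. By Theorem \ref{thm:Li}, it remains to show that $e(N)=12$.

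\emph{The Euler characteristic.}
For $x\in B$, let $r_x'$ be the rank of the point of $Y$ over $x$, with $r_x'=0$ if that point is smooth. Since $e(N_0)=p\,e(M_0)$ and $e(M)=12$, we have
\begin{equation}\label{eq:euler}
e(N)=12p-\sum_{x\in B}\delta_x,\qquad\delta_x:=p(r_x+1)-(r_x'+1).
\end{equation}
If $p=3$, then $B$ consists of one to four points of type $A_2$, each with $\delta_x=8$. So $e(N)\in\{28,20,12,4\}$, and hence $e(N)=12$.

If $p=2$, each $x\in B$ has $|G_x|$ even and at most $12$. The kernel of $\varphi|_{G_x}$ has order at most $6$, so it is cyclic. The possibilities are as follows.
\begin{equation}\label{eq:local}
\begin{array}{c|ccccc}
\text{type of }x & A_1&A_3&A_5&D_4&D_5\\ \hline
|G_x| & 2&4&6&8&12\\
\text{point over }x & \text{smooth}&A_1&A_2&A_3&A_5\\
\delta_x & 3&6&9&6&6
\end{array}
\end{equation}
Thus $\delta_x=2r_x+1$ for type $A_1$, and $0<\delta_x\leq2r_x$ otherwise. By Corollary \ref{cor:nodes}(a),
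\[
0<\sum_{x\in B}\delta_x\leq2L+k\leq23.
\]
So $0<e(N)<24$, and again $e(N)=12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L\leq9$, only finitely many values of $\eorb(X)$ occur. Suppose that one of them is negative, and choose $X$ with the least value. By Corollary \ref{cor:nodes}(b), we have $L=9$ and $n\geq5$. The type $A_4+A_2+3A_1$ has $\eorb=1/30$, so Proposition \ref{prop:cover} applies. The orbifold Euler characteristic is multiplicative under orbifold covers, whence
\[
\eorb(Y)=p\,\eorb(X)<\eorb(X)<0.
\]
Let $L'\leq b_2^-(N)=9$ be the total rank of the singularities of $Y$. We have $e(Y)=12-L'$, and $1-1/|G_y|\leq r_y/2$ at each singular point $y$. Therefore
\[
0>\eorb(Y)\geq12-\tfrac32L',
\]
which forces $L'=9$. By \eqref{eq:betti}, $Y$ is a symplectic $\Q$-homology projective plane, contrary to the choice of $X$. This proves that $\eorb(X)\geq0$ for every $X$.

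Now $0\leq\eorb(X)\leq3-n/2$ gives $n\leq6$, and $n=6$ is possible only for the type $6A_1$. That type is excluded by Corollary \ref{cor:nodes}(a), so $n\leq5$.

Finally, there is an Enriques surface containing smooth rational curves in the configuration $2A_3+3A_1$; see \cite[Section 7]{Hwang-Keum} or \cite[Section 2.2]{HKO}. Contract them and choose an orbifold K\"ahler form on the resulting projective surface. This gives an example with $n=5$ and $\eorb=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:classification}}\label{sec:classification}

We first record what the intersection form alone allows.

\begin{proposition}\label{prop:lattices}
If $X$ is singular, then its type is either in Table \textup{\ref{tab:types}} or one of
\begin{gather*}
7A_1,\quad 8A_1,\quad 9A_1,\quad A_2+7A_1,\quad A_3+6A_1,\quad D_4+5A_1,\\
4A_2+A_1,\quad D_4+A_2+3A_1,\quad D_5+4A_1.
\end{gather*}
\end{proposition}

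\begin{proof}
Suppose that $L\leq8$. Enlarge $Q_M$ to a unimodular lattice of signature $(1,9)$ by adding orthogonal generators $e_1,\dots,e_{9-L}$ of square $-1$. Regarding $K_M$ as a vector of $Q_M$, put $c=K_M+e_1+\dots+e_{9-L}$. Then $c$ is characteristic, $c^2=0$ and $c\cdot e_1=-1$. Hence $c^\perp/\Z c$ is even, unimodular and negative definite of rank $8$, so it is isomorphic to $E_8$.

The lattice $R$ and the vectors $e_i-e_{i+1}$ span a copy of $R\oplus A_{8-L}$ in $c^\perp$, where $A_0=0$. This sublattice is definite, so it embeds in the quotient $E_8$. Thus $R$ is obtained by deleting a summand $A_{8-L}$ from one of the fifteen types of full-rank root sublattices of $E_8$ in Theorem \ref{thm:roots}(a). The results are the entries of rank at most $8$ in Table \ref{tab:types}, together with $7A_1$ and $8A_1$.

Suppose that $L=9$. Then the characteristic class $K_M$ is torsion, so $Q_M$ is even of signature $(1,9)$. Hence $R$ is a full-rank root sublattice of one of the nine lattices in Theorem \ref{thm:roots}(b). Each root lies in a single irreducible summand, so we may apply Theorem \ref{thm:roots}(a) to the summands separately. This gives the $31$ entries of rank $9$ in Table \ref{tab:types} and seven further types:
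\begin{itemize}
\item $D_5+4A_1$ and $A_3+6A_1$, in $D_9$;
\item $D_4+A_2+3A_1$ and $A_2+7A_1$, in $E_7+A_2$;
\item $4A_2+A_1$, $D_4+5A_1$ and $9A_1$, in $E_8+A_1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Of the nine types displayed in Proposition \ref{prop:lattices}, the first six have more than five singular points. The next two have $\eorb=-1/6$ and $\eorb=-1/24$. Theorem \ref{thm:main} excludes these eight.

Suppose that $X$ has type $D_5+4A_1$, and take the double cover $Y$ constructed in Proposition \ref{prop:cover}. Then $\sum_{x\in B}\delta_x=12$ by \eqref{eq:euler}. By \eqref{eq:local}, the set $B$ consists either of the four points of type $A_1$, or of two of them and the point of type $D_5$. In the first case $Y$ has type $2D_5$, whose rank exceeds $b_2^-(N)=9$. In the second case $Y$ has type $A_5+4A_1$, of rank $9$. It is then a symplectic $\Q$-homology projective plane with $n=5$ and $k=4$, contrary to Proposition \ref{prop:nodes}. Hence the type of $X$ is in Table \ref{tab:types}.

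For the realizations we quote the same projective examples as \cite{JP}. The $27$ entries of rank at most $8$ other than $D_4+4A_1$ occur on Gorenstein log del Pezzo surfaces of Picard number one \cite[Section 2.2]{HKO}. The $31$ entries of rank $9$ are obtained by contracting nine rational curves on an Enriques surface \cite{HKO,Schutt-moduli}. With an orbifold K\"ahler form, each of these surfaces is a symplectic $\Q$-homology projective plane.
\end{proof}

\end{document}
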